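\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\Fc}{\mathcal F}
\newcommand{\LL}{\mathsf L}
\newcommand{\vp}{\mathsf v}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}

\begin{document}

\title[Krull monoids with finitely generated class group]{On the arithmetic of Krull monoids\\ with finitely generated class group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a Krull monoid whose class group is finitely generated of torsion-free rank $r$. We prove that the elasticity of $H$ is rational or infinite. It is finite as soon as $\rho_s(H)$ is finite, where $s$ is the largest integer with $s(s-1)\le\max\{r,2\}$, and this index is optimal for every infinite class group. We also determine all implications among finite elasticity, local tameness, finiteness of the catenary degree and finiteness of the set of distances.
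\end{abstract}

\maketitle

\section{Introduction}

The sets of lengths of a Krull monoid $H$ depend only on its class group $G$ and on the set $G_P\subset G$ of classes containing prime divisors. A basic task of factorization theory is to read off from this pair which arithmetical invariants are finite and which values they can take. For the elasticity $\rho(H)$, two extreme cases have long been known. It is rational if $G$ is finite \cite{AACS}, whereas every real number $\ge1$ is the elasticity of a Dedekind domain with torsion class group \cite{AA}.

For $G=\Z$, Anderson, Chapman and Smith \cite{ACS} showed that $\rho(H)$ is finite exactly when $G_P$ is bounded above or below, and they asked whether it is then rational. Baginski et al.\ \cite{BCRSS} found the same criterion for the catenary degree and the set of distances. Geroldinger, Grynkiewicz, Schaeffer and Schmid \cite[Theorem 4.2]{GGSS} proved that the criterion is also equivalent to each of the following: the rationality of $\rho(H)$, the finiteness of $\rho_2(H)$, the boundedness of $\rho_{k+1}(H)-\rho_k(H)$, the structure theorem for unions of sets of lengths, and local tameness.

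The closest later work is the monograph of Grynkiewicz \cite{Gr}. It characterizes finite elasticity for every finitely generated $G$. If $G$ has torsion-free rank $r$ and its torsion subgroup has exponent $m$, it shows that $\rho(H)<\infty$ if and only if $\rho_{(r+1)m}(H)<\infty$. It also shows that finite elasticity implies finite catenary degree, bounded differences $\rho_{k+1}(H)-\rho_k(H)$ and the structure theorem for unions. To our knowledge, rationality has remained open in this generality.

Here we determine what becomes of \cite[Theorem 4.2]{GGSS} for arbitrary finitely generated class groups. Theorem \ref{thm:I} shows that a finite elasticity is always rational and that $k\rho(H)-\rho_k(H)$ is then bounded. It replaces the index $(r+1)m$ by the optimal one, which does not depend on the torsion, equals $2$ for $r\le5$, and grows like $\sqrt r$. Theorem \ref{thm:II} treats the remaining conditions. The catenary degree is finite if and only if the set of distances is finite, and local tameness lies strictly between these properties and finite elasticity. Both theorems rest on a description of minimal zero-sum sequences by rooted forests, obtained in Section \ref{sec:3}. The proofs do not use the results of \cite{Gr}.

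\section{Preliminaries}\label{sec:2}

We use the notation of \cite{GH,GGSS}. Monoids are commutative and cancellative, and they are assumed not to be groups.

\smallskip\noindent{\bf Arithmetic.}
Let $H$ be an atomic monoid. We write $\mathsf Z(a)$ and $\LL(a)$ for the sets of factorizations and of lengths of $a\in H$, and $\Delta(H)$ for the set of distances. The union of all sets of lengths containing $k$ is $\mathcal V_k(H)$, and $\rho_k(H)=\sup\mathcal V_k(H)$. The sequence $(\rho_k(H))$ is nondecreasing, $\rho_1(H)=1$, and $\rho(H)=\sup_k\rho_k(H)/k$. Almost arithmetical progressions (AAPs) are understood as in \cite[Section 2]{GGSS}; in particular, they are finite.

The distance of two factorizations is the larger of their lengths after common atoms have been cancelled. The catenary degree $\mathsf c(H)$ is the least $N$ such that any two factorizations of an element are joined by a chain of factorizations with successive distances at most $N$ (an $N$-chain). If $\mathsf c(H)$ is finite, so is $\Delta(H)$. For an atom $u$, let $\mathsf t(H,u)$ be the least $N$ such that every factorization of a multiple of $u$ is within distance $N$ of a factorization of the same element containing $u$. If all $\mathsf t(H,u)$ are finite, then $H$ is locally tame.

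\smallskip\noindent{\bf Krull monoids.}
For a subset $G_0$ of an abelian group, $[G_0]$ is the submonoid it generates, $\Fc(G_0)$ is the monoid of sequences over $G_0$, and $\sigma(S)$ is the sum of a sequence $S$. The monoid of zero-sum sequences is $\B(G_0)$, its set of atoms is $\A(G_0)$, and we abbreviate $\rho(\B(G_0))$ to $\rho(G_0)$, and so on. If $G_0$ is finite, then so is $\A(G_0)$, and $\mathsf D(G_0)$ denotes the maximal length of an atom.

Let $H$ be a Krull monoid and $\varphi\colon H\to\Fc(P)$ a cofinal divisor homomorphism, with class group $G$ and set of classes containing prime divisors $G_P$. We need the following facts from \cite[Sections 2.5, 3.4 and 3.7]{GH}. We have $[G_P]=G$. The monoids $H$ and $\B(G_P)$ have the same sets of lengths, and $\mathsf c(G_P)\le\mathsf c(H)\le\max\{\mathsf c(G_P),2\}$. If $H$ is locally tame, then so is $\B(G_P)$. Conversely, every $G_0\subset G$ with $[G_0]=G$ arises as $G_P$ from the inclusion $\B(G_0)\subset\Fc(G_0)$, and also from a Dedekind domain with class group $G$.

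\smallskip\noindent{\bf Convexity.}
From now on, $G$ is finitely generated of torsion-free rank $r$, and $G_0\subset G$ is nonempty with $[G_0]=G$. We put
\[
G_0^\infty=\bigl\{g\in G_0\bigm|\sup\{\vp_g(U)\mid U\in\A(G_0)\}=\infty\bigr\}.
\]
Let $E=G\otimes\R$, equipped with a norm. A \emph{functional} is an element of the dual space $E^*$. Linear and metric notions are applied to elements of $G$ through the map $G\to E$, and $\cone(X)\subset E$ is the convex cone generated by $X$.

A set $X\subset G$ is \emph{pointed} if $\B(X)$ is trivial. For finite $X$, this means that $X$ satisfies no nontrivial nonnegative real relation in $E$. By Gordan's theorem, it also means that some functional is positive on $X$. Following \cite{Gr}, we say that $Y\subset G$ is \emph{bound to} a polyhedral cone $C$ if the distance to $C$ is bounded on $Y$. Besides linear programming duality \cite{Sch}, we use two standard facts.

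\begin{enumerate}
\item[(P1)] $Y$ is bound to $C$ if and only if every functional that is nonnegative on $C$ is bounded below on $Y$. It suffices to test finitely many functionals defining $C$ (Hoffman's bound \cite{Ho}). Hence a set bound to finitely many cones is bound to their intersection.
\item[(P2)] Let $X\subset G$ be finite and let $Y$ be bound to $\cone(X)$. Rounding coefficients gives $Y\subset T+[X]$ for a finite set $T\subset G$. By Dickson's lemma, one can take $T\subset Y$, and every infinite sequence in $Y$ has a subsequence $(y_n)$ with $y_m-y_n\in[X]$ for all $n<m$.
\end{enumerate}

\section{One-sided sets: Geometry and Structure of Atoms}\label{sec:3}

\begin{definition}
A \emph{$G_0$-polytope} is a nonempty set
\[
Q=\{\psi\in E^*\mid\psi(g)\le c_g\text{ for all }g\in F\},
\]
where $F\subset G_0$ is finite, $\cone(F)=E$ and $c\in\R^F$. The \emph{tight set} of $\psi\in Q$ is $\{g\in F\mid\psi(g)=c_g\}$. We call $\psi$ a \emph{least element} of $Q$ if the function
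\[
\delta_\psi(g)=\psi(g)-\min_{\chi\in Q}\chi(g)
\]
is bounded on $G_0$. The set $G_0$ is \emph{one-sided} if every $G_0$-polytope has a least element.
\end{definition}

Since $\delta_\psi$ is nonnegative and depends affinely on $\psi$, the least elements form a face of $Q$. For $r=1$, one-sidedness says that $G_0$ is bounded above or below in $E=\R$. In general it plays a role similar to that of the finitary sets of \cite{Gr}, which are shown there to be bound to the negative of a simplicial cone. We first examine what happens when it fails.

\begin{proposition}\label{prop:gap}
Suppose that $G_0$ is not one-sided. Then there are $W\in\A(G_0)$ and $m\in\N$ such that, for every $N\in\N$, there are $U,U'\in\A(G_0)$ with
\[
W^N\mid UU'\quad\text{and}\quad|\mathsf Z(UU')|\le m.
\]
Consequently $G_0^\infty$ is not pointed, $\rho_2(G_0)=\infty$, $\Delta(G_0)$ is infinite, and $\B(G_0)$ is not locally tame.
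\end{proposition}

\begin{proof}
For an ultrafilter $p$ on $G_0$ and a $G_0$-polytope $Q$, let $Q_p$ be the set of $\psi\in Q$ for which $\delta_\psi$ is bounded along $p$, that is, on some member of $p$. This is a face of $Q$. It is nonempty, because some vertex $\psi$ has $\delta_\psi(g)=0$ for $p$-almost all $g$. Let $\psi\in Q_p$ and $\chi\in Q$. If $\chi-\psi$ is bounded above along $p$, then $\chi\in Q_p$; otherwise $\chi-\psi\to+\infty$ along $p$.

\smallskip\noindent{\sc Step 1:} \emph{There are $Q,p,q$ with $Q_p\cap Q_q=\emptyset$.}

A function bounded along every ultrafilter is bounded, and a polytope has finitely many faces. So there is a minimal $k\ge2$ such that $Q_{p_1}\cap\dots\cap Q_{p_k}=\emptyset$ for some $Q,p_1,\dots,p_k$. Assume that $k\ge3$, and let $Q'=Q_{p_2}\cap\dots\cap Q_{p_k}$. For $y\in G_0$, consider the $G_0$-polytope
\[
Q^y=\bigl\{\psi\in Q\bigm|\psi(y)\le\max\nolimits_{\chi\in Q_{p_1}}\chi(y)\bigr\}.
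\]
It contains $Q_{p_1}$ and therefore meets each $Q_{p_j}$, so that $(Q^y)_{p_j}\subset Q_{p_j}$. By the minimality of $k$, it meets $Q'$. Thus there are vertices $\psi$ of $Q'$ and $\chi$ of $Q_{p_1}$ with $\psi(y)\le\chi(y)$. One such pair works for $p_1$-almost all $y$. This gives $\psi\in Q_{p_1}$, a contradiction.

\smallskip\noindent{\sc Step 2:} \emph{Construction of a functional separating $p$ from $q$.}

For $g,h\in G_0$, map $Q$ to the plane by $\psi\mapsto(\psi(g),\psi(h))$. Following the lower left boundary of the image, we find vertices $\psi_0,\dots,\psi_n$ of $Q$ with these properties:
\begin{itemize}
\item $\psi_0$ minimizes $\psi(g)$ and $\psi_n$ minimizes $\psi(h)$;
\item $\theta_i=\psi_i-\psi_{i-1}$ satisfies $\theta_i(g)>0>\theta_i(h)$, and $t_i=\theta_i(g)/|\theta_i(h)|$ increases with $i$;
\item $\psi_{i-1}$ and $\psi_i$ both minimize $\psi(g+t_ih)$.
\end{itemize}
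By duality, $-(g+t_ih)$ is a combination with positive coefficients of a linearly independent set $Z_i\subset F$, possibly empty, that is tight at both points. In particular, $\theta_i$ vanishes on $Z_i$.

We say that a statement holds for almost all $(g,h)$ if, for $p$-almost all $g$, it holds for $q$-almost all $h$. There are finitely many possibilities for the lists $(\psi_i)$ and $(Z_i)$, so the same lists serve almost all $(g,h)$. Then $\psi_0\in Q_p$ and $\psi_n\in Q_q$. Let $j$ be minimal with $\psi_j\notin Q_p$, and put $\theta=\theta_j$ and $Z=Z_j$. Then $\theta\to+\infty$ along $p$. For a suitable fixed $g$ and $q$-almost all $h$, we have
\[
|\theta_i(h)|\le|\theta(h)|\,\theta_i(g)/\theta(g)\qquad(i\ge j).
\]
If $\theta$ were bounded along $q$, then so would be $\psi_{j-1}-\psi_n$, giving $\psi_{j-1}\in Q_p\cap Q_q$. Hence $\theta\to-\infty$ along $q$.

\smallskip\noindent{\sc Step 3:} \emph{Construction of the atoms.}

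For almost all $(g,h)$, the sets $Z\cup\{g\}$ and $Z\cup\{h\}$ span the same subspace $E'$. It does not depend on the pair, since any two admissible $g$ have an admissible $h$ in common. Choose $e\in E'$ with $\theta(e)=1$ and write, in $E$,
\[
g=\theta(g)\Bigl(e-\sum_{z\in Z}a_z(g)z\Bigr),\qquad h=|\theta(h)|\Bigl(-e-\sum_{z\in Z}b_z(h)z\Bigr).
\]
Then $a_z(g)+b_z(h)>0$ for almost all $(g,h)$. Let $\alpha_z,\beta_z\in[-\infty,\infty]$ be the limits of $a_z$ along $p$ and of $b_z$ along $q$. We have $a_z(g)+\beta_z\ge0$ for $p$-almost all $g$, and if equality holds almost everywhere, then $a_z=\alpha_z$ almost everywhere. So we can fix a pair $(g_0,h_0)$ as above such that
\begin{equation}\label{eq:alt}
a_z(g_0)+\beta_z>0\quad\text{or}\quad\alpha_z+b_z(h_0)>0\qquad\text{for each }z\in Z.
\end{equation}

The set $S=Z\cup\{g_0,h_0\}$ spans $E'$, has $\dim E'+1$ elements, and satisfies a relation with positive coefficients. Hence $\B(S)$ has a single atom $W$, its support is $S$, and two sequences over $S$ with the same sum differ by a power of $W$. Moreover, $[S]$ is a subgroup of finite index $\iota$ in the preimage of $E'$ in $G$.

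For $g,h\notin S$ as above, there are therefore atoms $U=g^iR$ and $U'=h^{i'}R'$ with $i,i'\in[1,\iota]$ and $R,R'\in\Fc(S)$. Put $x=\vp_{g_0}(R)\theta(g_0)\ge0$. Comparing coordinates gives
\begin{align*}
\vp_{h_0}(R)\,|\theta(h_0)|&=i\theta(g)+x,\\
\vp_z(R)&=i\theta(g)\bigl(a_z(g)+b_z(h_0)\bigr)+x\bigl(a_z(g_0)+b_z(h_0)\bigr),
\end{align*}
and the symmetric formulas hold for $R'$. By Step 2 and \eqref{eq:alt}, we can choose $g$ and $h$ such that $W^N\mid RR'$. An atom other than $W$ that divides $UU'$ is determined by the multiplicities of $g$ and $h$ in it. So a factorization of $UU'$ is determined by the partition it induces on $g^ih^{i'}$, and $|\mathsf Z(UU')|$ has a bound $m$ depending only on $\iota$.

\smallskip
It remains to draw the consequences. Clearly $S\subset G_0^\infty$. The set $\LL(UU')$ has at most $m$ elements, contains $2$, and has maximum at least $N$. Thus $\rho_2(G_0)$ and $\Delta(G_0)$ are infinite. Suppose that $t=\mathsf t(\B(G_0),W)$ is finite. From a factorization of $UU'$ with exactly $l<N$ copies of $W$ we obtain, by applying the definition of $t$ to $W^{-l}UU'$, one with between $l+1$ and $l+t$ copies. Starting from $U\cdot U'$, this yields $N\le2+mt$ for all $N$, which is absurd.
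\end{proof}

\begin{lemma}\label{lem:V}
If $G_0$ is one-sided, then there is a finite set $V\subset G$ such that
\begin{enumerate}
\item[(V1)] $G_0$ is bound to $\cone(V)$, and
\item[(V2)] every $G_0$-polytope has a point at which all the functions $\psi\mapsto\psi(v)$, for $v\in V$, attain their minima.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a finite set $X\subset G_0$ \emph{dominant} if $G_0$ is bound to $-\cone(X)$. By (P1), this means that every functional that is nonnegative on $X$ is bounded above on $G_0$. The tight set $X$ of a least element $\psi$ of $Q$ is dominant. Indeed, if $\chi\ge0$ on $X$, then $\psi-\varepsilon\chi\in Q$ for small $\varepsilon>0$, and so $\varepsilon\chi\le\delta_\psi$.

Let $\mathcal X$ be the family of linearly independent, inclusion-minimal dominant sets, and let $K=\bigcap_{X\in\mathcal X}-\cone(X)$. We first check (V2) with $K$ in place of $V$. Enlarge the constants $c_g$ defining $Q$ slightly and generically, so that all tight sets become linearly independent. The tight set of a least element $\psi'$ of the enlarged polytope contains a member of $\mathcal X$. Hence $\psi'(v)\le\chi(v)$ for all $v\in K$ and $\chi\in Q$. As the perturbation tends to zero, any limit point of the $\psi'$ is as required.

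It now suffices to show that $K$ is the intersection of finitely many of the cones $-\cone(X)$. Then $K=\cone(V)$ for a finite set $V\subset G$, and (V1) follows from (P1). If this fails, there are $X_1,X_2,\ldots\in\mathcal X$ with
\begin{equation}\label{eq:bad}
\cone(X_n)\not\subset\cone(X_m)\quad\text{for all }n<m.
\end{equation}
Passing to a subsequence, we may assume that $X_n=\{x_{1,n},\dots,x_{k,n}\}$ with $k$ fixed. We may also assume that, for each $i$, all infinite subsequences of $(x_{i,n})_n$ have the same affine hull in $E$. A rational functional that is bounded on a subsequence of $(x_{i,n})_n$ is then constant on the whole sequence.

For $I\subset[1,k]$, put $X_n^I=\{x_{i,n}\mid i\in I\}$ and $C_n=\cone(X_n^I)$. Call $I$ \emph{settled} if $C_1\subset C_2\subset\cdots$ and $\bigcup_nX_n^I$ is bound to $-C_1$. This property passes to subsequences, and the empty set has it. We show that a settled set $I\ne[1,k]$ can be enlarged after passing to a subsequence. Eventually $[1,k]$ is settled, which contradicts \eqref{eq:bad}.

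Take a finite set $F$ with $X_1^I\subset F\subset G_0$ and $\cone(F)=E$. Define $Q$ by $c_g=0$ on $X_1^I$ and $c_g=1$ elsewhere on $F$, and let $\psi$ be a least vertex of $Q$. It is rational, and it is bounded above on $G_0$ because $0\in Q$. So each sequence $(\psi(x_{i,n}))_n$ is constant or tends to $-\infty$. For $i\in I$ it is bounded below by (P1), hence constant and nonpositive.

Suppose that it tends to $-\infty$ for all $i\notin I$. For large $n$, the functional $\psi$ is then nonpositive and not identically zero on $X_n$. Since $X_n$ is dominant, $\psi$ is bounded on $G_0$. If $\chi\ge0$ on $X_n\cap\ker\psi$, then $\chi-M\psi\ge0$ on $X_n$ for large $M$, so $\chi$ is bounded above on $G_0$. Thus $X_n\cap\ker\psi$ is dominant, contrary to the minimality of $X_n$.

So $\psi(x_{j,n})$ is constant for some $j\notin I$. Every functional $\chi$ that is nonpositive on $X_1^I$ has a positive multiple in $Q$. As $\psi$ is least, $\chi(x_{j,n})$ is bounded below. By (P1), the sequence $(x_{j,n})_n$ is bound to $-C_1$. By (P2), we may assume that $x_{j,n}-x_{j,m}\in C_1$ for all $n<m$. Then $I\cup\{j\}$ is settled.
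\end{proof}

Whenever $G_0$ is one-sided, we fix an inclusion-minimal set $V$ satisfying (V1) and (V2). Since (V2) passes to subsets, no proper subset of $V$ satisfies (V1). In particular, $V$ contains no torsion element. For a finite set $F\subset G_0$ with $\cone(F)=E$ and for $x\in E$, let
\[
\Pi(x)=\Bigl\{a\in\R_{\ge0}^F\Bigm|x+\sum_{g\in F}a_gg=0\Bigr\}.
\]
This polyhedron is the sum of $\Pi(0)$ and the convex hull of its vertices. For $v\in V$, let $D_v(F)$ be the union of the supports of the vertices of $\Pi(v)$. We call a finite set $Z\subset G_0$ \emph{heavy} if every sequence over $Z$ divides an atom of $\B(G_0)$.

\begin{lemma}\label{lem:Pi}
Let $G_0$ be one-sided, and let $F\subset G_0$ be finite with $\cone(F)=E$.
\begin{enumerate}
\item $\Pi(\sum_{v\in V}t_vv)=\Pi(0)+\sum_{v\in V}t_v\Pi(v)$ for all real $t_v\ge0$.
\item If $v\in V$ and $a\in\Pi(v)$ has pointed support $Z$, then $Z$ is heavy. In particular, $D_v(F)\subset G_0^\infty$.
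\end{enumerate}
\end{lemma}

\begin{proof}
1. Both sides are nonempty polyhedra, so it suffices to compare the infima of $a\mapsto\sum c_ga_g$ on them, for $c\in\R^F$. If the inequalities $\psi(g)\le c_g$ have no solution, both infima are $-\infty$. Otherwise they define a $G_0$-polytope $Q$, and the infimum on $\Pi(x)$ is $-\min_{\psi\in Q}\psi(x)$. By (V2), this is linear in $x\in\cone(V)$.

2. Define $Q$ by $c_g=0$ on $Z$ and $c_g=1$ on $F\setminus Z$. Let $\psi$ be given by (V2), and let $X$ be its tight set. By optimality, $-V\subset\cone(X)$. Since $0\in Q$, we have $0\ge\psi(v)=-\sum_{z\in Z}a_z\psi(z)$, which forces $Z\subset X$. As $Z$ is pointed, some functional $\chi$ satisfies all the inequalities of $Q$ strictly. Then $\psi-\chi$ is positive on $X$.

By (P2), we can write each $g\in G_0$ as $f+\sum_{w\in V}t_ww$, with $f$ in a fixed finite set and $t_w\in\N_0$. By the minimality of $V$, there are $g_1,g_2,\ldots\in G_0$ for which $t_v\to\infty$. Express each $-w$ as a nonnegative combination of $X$, using $a$ when $w=v$, and round down. This gives $R_n\in\Fc(X)$ such that $g_n+\sigma(R_n)$ stays in a finite set and $\vp_z(R_n)\to\infty$ for all $z\in Z$.

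Since $[G_0]=G$, there are sequences $T_n$, taken from a finite set, with $g_nT_nR_n\in\B(G_0)$. Let $U_n$ be an atom dividing this sequence and containing $g_n$. Its complement is a zero-sum subsequence of $T_nR_n$, and applying $\psi-\chi$ shows that the complement has bounded length. Hence $\vp_z(U_n)\to\infty$ for all $z\in Z$. The last assertion follows because the support of a vertex is linearly independent, hence pointed.
\end{proof}

From here on, the terms of a sequence are treated as distinct objects, even when they are equal in $G$. If they are the vertices of a rooted forest, the \emph{branch} of a term is the sequence formed by that term and all its descendants. The map $\kappa$ below generalizes the reduction of large positive classes in \cite[Lemma 4.11]{GGSS}.

\begin{proposition}\label{prop:forest}
Let $G_0$ be one-sided and let $F_0\subset G_0$ be finite. There are a finite set $F$ with $F_0\subset F\subset G_0$ and $\cone(F)=E$, a finite set $\Gamma\subset G_0$, and a map $\kappa\colon G_0\to\Gamma$ fixing $\Gamma$ pointwise, such that the following hold.
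\begin{enumerate}
\item $\kappa(g)\in G_0^\infty$ if and only if $g\in G_0^\infty$.
\item The terms of every $U\in\A(G_0)$ are the vertices of a rooted forest in which the branch of each term $g$ has sum $\kappa(g)$ and all non-roots lie in $G_0^\infty$.
\item In such a forest, the $\kappa$-values of the roots form an atom over $\Gamma$, and the $\kappa$-values along any path from a root are distinct.
\item $G_0^\infty\cap F=\bigcup_{v\in V}D_v(F)$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $t\in\N_0^V$, write $\langle t\rangle=\sum_vt_vv\in G$, and let $\mathbf e_v$ denote the unit vectors. Apply (P2) to $G_0^\infty$ and to its complement in $G_0$. We obtain a finite set $F$ with $F_0\subset F\subset G_0$ and $\cone(F)=E$, together with representations
\[
g=f(g)+\langle t(g)\rangle,\qquad f(g)\in F,\quad t(g)\in\N_0^V\qquad(g\in G_0),
\]
such that $f(g)\in G_0^\infty$ if and only if $g\in G_0^\infty$, and $f(g)=g$ for $g\in F$. We apply $f$ to sequences term by term, and we let $t(R)$ be the sum of $t(g)$ over the terms of $R$. Put
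\[
G_1=\Bigl\{g\in G_0\Bigm|f(g)\in\bigcup\nolimits_vD_v(F)\Bigr\}.
\]
By Lemma \ref{lem:Pi}.2, $G_1\subset G_0^\infty$. Call a pair $(t,T)\in\N_0^V\times\Fc(G_0)$ \emph{balanced} if $f_0+\langle t\rangle+\sigma(T)=0$ for some $f_0\in F$.

\smallskip\noindent{\bf Claim 1:} There are $m\le L$ in $\N$ such that, if $(t,T)$ is balanced and $t_v\ge L$, then $T$ has a nontrivial subsequence $R$ over $G_1$ with $\sigma(f(R))=-mv$.

Choose $m$ such that, for every $v\in V$ and every vertex $a$ of $\Pi(v)$, the vector $ma$ is integral and $mv+\sum_gma_gg=0$ holds in $G$. Let $\nu\ge1$ bound the number of vertices of each $\Pi(v)$, and put $L=2m\nu$. The multiplicity vector of $f_0f(T)$ lies in $\Pi(\langle t+t(T)\rangle)$. By Lemma \ref{lem:Pi}.1, it is coordinatewise at least $2ma$ for some vertex $a$ of $\Pi(v)$. Hence the multiplicity vector of $f(T)$ is at least $ma$. As $v$ is not torsion, $a\ne0$, and the claim follows.

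\smallskip\noindent{\bf Claim 2:} There are $M,L'\in\N$ such that, if $(t,T)$ is balanced and $t_v\ge L'$, then $T$ has a subsequence over $G_1$ with sum $-Mv$.

Put $J=L^{|V|}$ and suppose first that $t_v\ge J$. For $j\in[0,J]$ we construct sequences $R_0\mid R_1\mid\dots\mid R_J\mid T$ over $G_1$ and vectors $u^{(j)}\in[0,L-1]^V$ with
\[
jv+\sigma(R_j)=\langle u^{(j)}\rangle.
\]
Let $R_0$ be trivial and $u^{(0)}=0$. For $j\ge1$, start with $R=R_{j-1}$ and $u=u^{(j-1)}+\mathbf e_v$, so that $jv+\sigma(R)=\langle u\rangle$. This identity shows that $(t-j\mathbf e_v+u,\,R^{-1}T)$ is balanced. If some $u_w\ge L$, Claim 1 gives a nontrivial $R'\mid R^{-1}T$ over $G_1$ with $\sigma(f(R'))=-mw$. Replace $R$ by $RR'$ and $u$ by $u-m\mathbf e_w+t(R')$, which preserves the identity. Since $R$ grows, this can be repeated only finitely often. The final values are $R_j$ and $u^{(j)}$.

Two of the $J+1$ vectors $u^{(j)}$ coincide. So $T$ has a subsequence over $G_1$ with sum $-iv$ for some $i\in[1,J]$. Removing it and lowering $t_v$ by $i$ leaves a balanced pair. Now put $M=J!$ and $L'=(M+1)J$. If $t_v\ge L'$, we can extract disjoint subsequences of this kind until their values of $i$ add up to at least $MJ$. Some value $i$ then occurs at least $M/i$ times, and the claim follows.

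\smallskip
Partition $G_0$ into finitely many classes according to $f(g)$, the numbers $\min\{t_v(g),L'\}$ and the residues $t_v(g)\bmod M$. Within a class, $g$ is determined by $t(g)$. Let $\Gamma$ consist of the elements $g$ for which $t(g)$ is minimal within the class of $g$. It is finite by Dickson's lemma. For $g\in G_0$, choose $\kappa(g)\in\Gamma$ in the class of $g$ with $t(\kappa(g))\le t(g)$. Then $\kappa$ fixes $\Gamma$, and assertion 1 holds.

The entries of $t(g)-t(\kappa(g))$ are multiples of $M$, and they are positive only where $t_v(\kappa(g))\ge L'$. If $\sigma(gT)=-\langle t'\rangle$, then $(t(g)+t',T)$ is balanced. Repeated use of Claim 2 therefore gives the following statement.
\begin{itemize}
\item[$(*)$] If $gT\in\Fc(G_0)$ has its sum in $-[V]$, then there is a subsequence $R\mid T$ over $G_1$ with $g+\sigma(R)=\kappa(g)$.
\end{itemize}
Note that $\sigma(R)=\kappa(g)-g$ again lies in $-[V]$.

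We prove assertion 2 for all $B\in\B(G_0)$ by induction on $|B|$. We require in addition that terms from $\Gamma$ are leaves and that non-roots lie in $G_1$. If $B\in\B(\Gamma)$, take the forest without edges. Otherwise choose a term $g\notin\Gamma$ and a subsequence $R\mid g^{-1}B$ over $G_1$ with $g+\sigma(R)=\kappa(g)$, such that $|R|$ is minimal among all these pairs. Then $R$ is nontrivial. All its terms lie in $\Gamma$, since otherwise $(*)$ applied to $R$ would give a shorter pair. Replace $gR$ by the single term $\kappa(g)$ and apply the induction hypothesis. In the resulting forest, replace the leaf $\kappa(g)$ by $g$, with the terms of $R$ as its children. Since $f(g)=f(\kappa(g))$, this forest is as required.

For assertion 3, note that the $\kappa$-values of the roots have sum zero, and that a nontrivial proper zero-sum subsequence of them would lift to one of $U$. If two nested branches had the same sum, their difference would also be a nontrivial proper zero-sum subsequence of $U$.

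Finally, the forest of an atom has at most $\mathsf D(\Gamma)$ roots. So every $g\in G_0^\infty$ occurs as a non-root and lies in $G_1$. Since $f(g)=g$ on $F$, this and Lemma \ref{lem:Pi}.2 give assertion 4.
\end{proof}

\section{Arithmetical Properties Equivalent to the Finiteness of the Elasticity}\label{sec:4}

\begin{theorem}\label{thm:I}
Let $H$ be a Krull monoid and $\varphi\colon H\to\Fc(P)$ a cofinal divisor homomorphism whose class group $G$ is finitely generated of torsion-free rank $r$. Let $G_P$ be the set of classes containing prime divisors, and let $s$ be the largest integer with $s(s-1)\le\max\{r,2\}$. The following statements are equivalent.
\begin{enumerate}
\item[(a)] There is no nontrivial zero-sum sequence over $G_P^\infty$.
\item[(b)] $\rho(H)$ is a rational number.
\item[(c)] $\rho_s(H)$ is finite.
\item[(d)] $\rho(H)$ is finite, and there is an $M\in\N$ with $0\le k\rho(H)-\rho_k(H)\le M$ for all $k\in\N$.
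\item[(e)] There is an $M\in\N$ with $\rho_{k+1}(H)\le\rho_k(H)+M$ for all $k\in\N$.
\item[(f)] The sets $\mathcal V_k(H)$, for $k\in\N$, are {\rm AAPs} with a common difference and a common bound.
\end{enumerate}
Moreover, every infinite finitely generated abelian group is the class group of a Dedekind domain with $\rho_{s-1}=s-1$ and $\rho_s=\infty$.
\end{theorem}

In particular, the elasticity of a Krull domain with finitely generated class group is rational or infinite. By \cite{AA}, finite generation cannot be dropped. That (a), (e) and (f) are equivalent to finite elasticity follows from the work of Grynkiewicz \cite{Gr}. The new assertions are (b), (c), (d) and the optimality of $s$. They show that the criterion $\rho_2(H)<\infty$ of \cite{GGSS} remains valid up to rank five and fails from rank six on.

We prove rationality first and then bound the index. For rationality we follow the plan of \cite[Lemmas 4.9 and 4.12]{GGSS}, with $G_0^\infty$ in the role of the negative classes.

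\begin{proposition}\label{prop:rat}
If $G_0^\infty$ is pointed, then $\rho(G_0)$ is rational and $k\rho(G_0)-\rho_k(G_0)$ is bounded.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:gap}, $G_0$ is one-sided. Take $\kappa$ and $\Gamma$ from Proposition \ref{prop:forest}. For $B\in\Fc(G_0)$, let $B^\flat$ be obtained by deleting the terms from $G_0^\infty$ and applying $\kappa$ to the others. The map $B\mapsto B^\flat$ is a homomorphism. If $U\in\A(G_0)$ and $U_0\in\A(\Gamma)$ is formed by the $\kappa$-values of its roots, then $U^\flat=U_0^\flat$. Hence
\[
\mathcal S=\{U^\flat\mid U\in\A(G_0)\}=\{U^\flat\mid U\in\A(\Gamma)\}
\]
is finite. Its members are nontrivial, because $G_0^\infty$ is pointed.

The relations $S_1\cdots S_k=S_1'\cdots S_l'$ among members of $\mathcal S$ form a finitely generated monoid. Thus the ratio $l/k$, taken over the nontrivial relations, attains a maximum $\lambda$ at one of the generators. Clearly $\lambda$ is rational and $\rho_k(G_0)\le\lambda k$.

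Choose $U_1,\dots,U_a,U_1',\dots,U_b'\in\A(\Gamma)$ with $b=\lambda a$ such that $B=U_1\cdots U_a$ and $B'=U_1'\cdots U_b'$ satisfy $B^\flat=B'^\flat$. Then $B$ and $B'$ have the same terms outside $G_0^\infty$. Put $e=|\Gamma\cap G_0^\infty|$. Every power of an element of $G_0^\infty$ divides an atom. So, for each $n\in\N$, the sequence $B'^n$ divides the product of $B^n$ and $e$ suitable atoms. Hence $\rho_{an+e}(G_0)\ge bn$, and therefore
\[
\lambda(k-e-a)\le\rho_k(G_0)\le\lambda k\qquad\text{for all }k\in\N.
\]
It follows that $\rho(G_0)=\lambda$.
\end{proof}

\begin{proposition}\label{prop:index}
Let $s$ be as in Theorem \ref{thm:I}. If $\rho_s(G_0)<\infty$, then $G_0^\infty$ is pointed.
\end{proposition}

\begin{proof}
Since $s\ge2$, Proposition \ref{prop:gap} shows that $G_0$ is one-sided. If a union of $k$ heavy sets supports an atom, then every power of this atom divides a product of $k$ atoms, and $\rho_k(G_0)=\infty$. Hence every union of at most $s$ heavy sets is pointed.

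Assume that $G_0^\infty$ has a finite subset $F_0$ that is not pointed. With $F$ from Proposition \ref{prop:forest}, the set $\bigcup_vD_v(F)$ is not pointed.

Let $v\in V$. If two points of $\Pi(v)$ have pointed supports, then these supports are heavy by Lemma \ref{lem:Pi}.2, so the midpoint has pointed support as well. Starting from the vertices, we see that $D_v(F)$ is the support of a point of $\Pi(v)$, and that it is pointed and heavy.

Choose $v_1,\dots,v_k\in V$, with $k$ minimal, such that the union of the sets $D_i=D_{v_i}(F)$ is not pointed. Then $k>s$. We will find $k(k-1)$ linearly independent functionals on $E$, which contradicts the definition of $s$.

For $I\subset[1,k]$, put $D_I=\bigcup_{i\in I}D_i$. A \emph{relation} is a vector $\lambda\in\R^F$ with $\sum_x\lambda(x)x=0$ in $E$. Let $a_i\in\Pi(v_i)$ have support $D_i$. If a relation $\lambda$ is nonnegative outside $D_I$, then $\lambda+N\sum_{i\in I}a_i\in\Pi(N\sum_{i\in I}v_i)$ for large $N$. By Lemma \ref{lem:Pi}.1, this point equals $\mu+N\sum_{i\in I}b_i$, where $\mu\in\Pi(0)$ and $b_i$ is a convex combination of the vertices of $\Pi(v_i)$. Thus
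\begin{equation}\label{eq:split}
\lambda=\mu+\sum_{i\in I}\lambda_i\quad\text{with relations $\mu\ge0$ and $\lambda_i$, where $\supp(\lambda_i)\subset D_i$.}
\end{equation}

Apply \eqref{eq:split}, with $I=[1,k]$, to the negative of a nonzero nonnegative relation supported in $D_{[1,k]}$. After rearranging, we obtain a nonzero relation $w\ge0$ of the form
\[
w=\ell_1+\dots+\ell_k,\quad\text{where $\ell_i$ is a relation supported in $D_i$.}
\]
Let $\Omega_j$ be the set of elements that lie in $D_j$ and in none of the other sets $D_l$. For $i\ne j$, let $\Omega_{ij}$ be the set of elements that lie in $D_i\cap D_j$ and in none of the others. On $\Omega_j$ we have $\ell_j=w$. Moreover, $w$ does not vanish identically on $\Omega_j$, because $D_{[1,k]\setminus\{j\}}$ is pointed.

Fix $i\ne j$ and put $I=[1,k]\setminus\{i,j\}$, so that $D_j\setminus D_I=\Omega_j\cup\Omega_{ij}$. Let $\lambda$ be a relation that is supported in $D_I\cup D_j$ and nonnegative outside $D_I$. In \eqref{eq:split}, the relation $\mu$ is then supported in the pointed set $D_I\cup D_j$. So $\mu=0$, and $\lambda$ is supported in $D_I$. By Gordan's theorem, applied modulo the span of $D_I$, there is a functional $\psi_{ij}$ that vanishes on $D_I$ and is positive on $\Omega_j\cup\Omega_{ij}$. Applying it to the relation $\ell_j$ gives
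\begin{equation}\label{eq:neg}
\sum_{x\in\Omega_{ij}}\ell_j(x)\psi_{ij}(x)=-\sum_{x\in\Omega_j}w(x)\psi_{ij}(x)<0.
\end{equation}
In particular, $\Omega_{ij}\ne\emptyset$. Suppose that $\psi_{ij}$ and $\psi_{ji}$ are proportional on $\Omega_{ij}$. Both are positive there, so we may scale them to agree. Adding \eqref{eq:neg} to the same inequality with $i$ and $j$ exchanged then yields $\sum_{x\in\Omega_{ij}}w(x)\psi_{ij}(x)<0$, which is impossible.

So $\psi_{ij}$ and $\psi_{ji}$ have linearly independent restrictions to $\Omega_{ij}$, while all the other functionals $\psi_{i'j'}$ vanish on $\Omega_{ij}$. Hence the $k(k-1)$ functionals are linearly independent.
\end{proof}

The next example realizes the configuration found in this proof.

\begin{example}\label{ex:1}
Let $k\ge2$, and let $G$ be free abelian with basis $x_{ij}$, where $i,j\in[1,k]$ and $i\ne j$. Put
\[
y_j=-\sum_{i\ne j}x_{ij},\qquad w_j=\sum_{i\ne j}(x_{ij}-x_{ji}),
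\]
and let $G_0$ consist of all $x_{ij}$, all $w_j$, and all $ny_j$ with $n\in\N$. Then $[G_0]=G$. We call $ny_j$ a \emph{$y$-term of index $j$}.

Consider a sequence whose $y$-terms of index $j$ have sum $n_jy_j$ and in which $w_j$ has multiplicity $m_j$. It has sum zero if and only if each $x_{ij}$ has multiplicity $n_j+m_i-m_j$. So a zero-sum sequence is given by its $y$-terms and a vector $(m_j)\in\N_0^k$, subject only to
\[
m_j-\min_im_i\le n_j\qquad(j\in[1,k]).
\]
It follows that the atoms are $W=w_1\cdots w_k$ and the sequences $U_j(n,m)$ with $m\in[0,n]$. Here $U_j(n,m)$ has the single $y$-term $ny_j$, and it has $m_j=m$ and $m_i=0$ for $i\ne j$. A factorization of a zero-sum sequence is thus given by the number $p$ of copies of $W$ and by a \emph{label} in $[0,n]$ for each term $ny_j$, such that the labels of index $j$ add up to $m_j-p$. Its length is $p$ plus the number of $y$-terms.

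In a product of $k-1$ atoms, some index $j$ has no $y$-term, and so $p=m_j$ in every factorization. On the other hand, $\prod_jU_j(n,n)=W^n\prod_jU_j(n,0)$. Therefore
\[
\rho_{k-1}(G_0)=k-1\quad\text{and}\quad\rho_k(G_0)=\infty.
\]
\end{example}

\begin{proof}[{\bf Proof of Theorem \ref{thm:I}}]
All the statements depend only on $G_P$, so we may assume that $H=\B(G_P)$. Proposition \ref{prop:rat} shows that (a) implies (b) and (d), and clearly (d) implies (e). Each of (b), (e) and (f) implies (c), and (c) implies (a) by Proposition \ref{prop:index}.

It remains to deduce (f) from the other statements. The set $\Delta(H)$ is finite by Theorem \ref{thm:II}.1 below, whose proof does not use the present section. If $\Delta(H)$ is empty, then $\mathcal V_k(H)=\{k\}$. Otherwise we apply \cite[Theorem 4.2]{GG}. It states that, for an atomic monoid satisfying (e) whose set of distances is finite and nonempty, the sets $\mathcal V_k(H)$ are AAPs with difference $\min\Delta(H)$ and a common bound.

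We turn to the final assertion. If $r=1$, then $s=2$, and $G_0=G$ has $\rho_2(G_0)=\infty$ by Proposition \ref{prop:gap}. If $r\ge2$, write $G=\Z^{s(s-1)}\oplus G'$ and decompose $G'$ into cyclic groups. Take the set of Example \ref{ex:1} with $k=s$. Adjoin a generator of each cyclic summand, and also its negative when the summand is infinite. This only multiplies $\B(G_0)$ by a free monoid, so $\rho_{s-1}$ and $\rho_s$ do not change. In both cases the set is realized by a Dedekind domain.
\end{proof}

\section{Arithmetical Properties Weaker than the Finiteness of the Elasticity}\label{sec:5}

\begin{theorem}\label{thm:II}
Let $H$, $\varphi$, $G_P$ and $r$ be as in Theorem \ref{thm:I}, and consider the following conditions.
\begin{enumerate}
\item[(a)] $\rho(H)$ is finite.
\item[(b)] $H$ is locally tame.
\item[(c)] $\mathsf c(H)$ is finite.
\item[(d)] $\Delta(H)$ is finite.
\end{enumerate}
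Then the following hold.
\begin{enumerate}
\item {\rm(a)} $\Rightarrow$ {\rm(b)} $\Rightarrow$ {\rm(c)} $\Leftrightarrow$ {\rm(d)}, and each condition implies that $G_P$ is one-sided.
\item If $r\le1$, then all four conditions are equivalent to $G_P$ being one-sided.
\item For $r=2$, neither {\rm(b)} $\Rightarrow$ {\rm(a)} nor {\rm(c)} $\Rightarrow$ {\rm(b)} holds in general.
\end{enumerate}
\end{theorem}

The implications (a) $\Rightarrow$ (b) and (c) $\Rightarrow$ (d) are standard, and (a) $\Rightarrow$ (c) is due to Grynkiewicz \cite{Gr}. The main point is that each of the weaker conditions (b) and (d) already implies (c). For $G=\Z$, part 2 and Theorem \ref{thm:I} together recover \cite[Theorem 4.2]{GGSS}. For $r\ge2$, we do not know whether one-sidedness alone implies (d).

We need two lemmas. The first begins with an averaging argument of the kind used in \cite{BCRSS} and \cite[Lemma 4.5]{GGSS}. In both lemmas, $G_0$ is one-sided, $\kappa$ and $\Gamma$ are taken from Proposition \ref{prop:forest}, and $n=|\Gamma|$.

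\begin{lemma}\label{lem:long}
There is an $N_0\in\N$ with the following property. If $z$ and $z'$ are factorizations of $B\in\B(G_0)$ of length at least $N_0$, then there are atoms $U\mid z$, $U'\mid z'$ and $W$ such that $UW\mid B$ and $U'W\mid B$.
\end{lemma}

\begin{proof}
Regard $z$ and $z'$ as partitions of the terms of $B$, and equip each atom of $z$ with its forest. The \emph{type} of a term is the word of $\kappa$-values along the path from its root to it. Types have length at most $n$, so their number has a bound $\tau$ depending only on $n$. Let $N_w$ be the number of terms of type $w$.

Put $\varepsilon=\frac12(4n)^{-n}$ and take $N_0>\tau/\varepsilon$. For each type $w$, fewer than $1/\varepsilon$ atoms of a factorization contain more than $\varepsilon N_w$ terms of type $w$. So there are atoms $U\mid z$ and $U'\mid z'$, each of which contains at most $\varepsilon N_w$ terms of every type $w$.

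Call a term of type $w$ \emph{usable} if it lies in neither $U$ nor $U'$ and if, for each $f\in\Gamma$, it has at most $4nN_{wf}/N_w$ children of type $wf$. For each $f$, the latter condition excludes at most $N_w/(4n)$ terms. Hence at least $N_w/2$ terms of type $w$ are usable.

We now select usable terms, proceeding by the length of their types. For $w$ of length one, select as many terms of type $w$ as $U$ contains. For a type $wf$, select as many terms as the selected terms of type $w$ have children of type $wf$ in total. By induction, a type $w$ of length $h$ requires at most $\varepsilon(4n)^{h-1}N_w\le N_w/2$ terms, so the selection is possible.

Every term $g$ equals $\kappa(g)$ minus the sum of the $\kappa$-values of its children. The sum of the selected terms therefore telescopes to the sum of the $\kappa$-values of the selected roots. These are the $\kappa$-values of the roots of $U$, and their sum is zero. Thus the selected terms form a nontrivial zero-sum sequence disjoint from $U$ and $U'$. Any atom $W$ dividing it is as required.
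\end{proof}

\begin{lemma}\label{lem:window}
Suppose that $\B(G_0)$ is locally tame or that $\Delta(G_0)$ is finite. Then there is an $N\ge N_0$ such that $\LL(B)\cap[N_0,N]\ne\emptyset$ whenever $B\in\B(G_0)$ and $\min\LL(B)<N_0\le\max\LL(B)$.
\end{lemma}

\begin{proof}
This is clear if $\Delta(G_0)$ is finite, so assume local tameness. Let $B=U_1\cdots U_k$ with atoms $U_i$ and $k<N_0$, and fix their forests. Branches and depths will refer to these forests. Put $d=(N_0+1)\mathsf D(\Gamma)$ and $N_1=nd\,|\A(\Gamma)|$. We may assume that $\max\LL(B)>N_1$. Call a subsequence of $B$ \emph{special} if it is a disjoint union of branches whose sums form the sequence $W^{N_0}$ for some $W\in\A(\Gamma)$.

We claim that a zero-sum subsequence $C\mid B$ that is a union of branches and has $\max\LL(C)>N_1$ properly contains a special subsequence. By Proposition \ref{prop:forest}.3, each atom in a longest factorization of $C$ has terms whose $\kappa$-values form an atom over $\Gamma$. Some $W\in\A(\Gamma)$ arises in this way more than $nd$ times. So, for each $f\in\supp(W)$, there is a depth $h_f$ at which $C$ has more than $d$ terms with $\kappa$-value $f$.

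Treat the elements $f$ in order of decreasing $h_f$. For each of them, select $(N_0+1)\vp_f(W)$ such terms, avoiding the terms already selected and their ancestors. This is possible, because at most $d$ terms are selected in all, and each excludes at most one candidate. The branches of the selected terms are disjoint and lie in $C$, and their sums form $W^{N_0+1}$. Discarding one copy of $W$ proves the claim.

Starting from $B$ and applying the claim repeatedly, we reach a special subsequence $C$ with $\max\LL(C)\le N_1$. It is a product of $N_0$ nontrivial zero-sum sequences, so $\max\LL(C)\ge N_0$. Replace each of its constituent branches by its sum. Every $U_i$ remains an atom, and so $W^{N_0}C^{-1}B$ is a product of $k$ atoms, where $W$ is the atom belonging to $C$.

Let $t$ be the maximum of $\mathsf t(\B(G_0),W')$ over $W'\in\A(\Gamma)$. For every multiple $A\in\B(G_0)$ of $W$, we have $\min\LL(W^{-1}A)\le\min\LL(A)+t$. Hence $\min\LL(C^{-1}B)\le k+N_0t$, and
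\[
\max\LL(C)+\min\LL(C^{-1}B)\in\LL(B)\cap[N_0,\,N_1+N_0+N_0t].\qedhere
\]
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:II}}]
1. If an atom $u$ divides a product of atoms, then it divides a subproduct with at most $|\varphi(u)|$ factors. Hence $\mathsf t(H,u)\le\rho(H)|\varphi(u)|$, and (a) implies (b). Also, (c) implies (d).

Suppose that (b) or (d) holds. Then the same condition holds for $\B(G_P)$, and $G_P$ is one-sided by Proposition \ref{prop:gap}. Take $N_0$ and $N$ from Lemmas \ref{lem:long} and \ref{lem:window}. We show by induction on $|B|$ that any two factorizations $z,z'$ of $B\in\B(G_P)$ are joined by an $N$-chain. This will prove (c).

By the induction hypothesis, any two factorizations with a common atom are joined by such a chain. If $|z|,|z'|\ge N_0$, take $U,U',W$ from Lemma \ref{lem:long}, and choose factorizations $y,y'$ of $B$ with $U\cdot W\mid y$ and $U'\cdot W\mid y'$. Consecutive members of $z,y,y',z'$ have a common atom, so we are done. If $|z|,|z'|<N_0$, their distance is less than $N$. If $|z|<N_0\le|z'|$, take a factorization with length in $[N_0,N]$. Its distance from $z$ is at most $N$, and it is joined to $z'$ by the first case.

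\smallskip
2. By part 1 and Proposition \ref{prop:rat}, it suffices to show that $G_P^\infty$ is pointed when $G_P$ is one-sided. If $G_P$ is finite, then $G_P^\infty$ is empty. Otherwise $r=1$, and we may assume that $G_P$ is bounded below in $E=\R$. Then $V$ consists of a single positive element $v$, and all elements of $D_v(F)$ are negative. By Proposition \ref{prop:forest}.4, all elements of $G_P^\infty$ are negative.

\smallskip
3. The monoid of Example \ref{ex:1} has infinite elasticity, and for $k=2$ its class group is $\Z^2$. We show that it is locally tame. Factorizations can be changed by two kinds of moves, each of distance at most $k+1$. The first raises one label by one and lowers another label of the same index by one. The second lowers one label of each index by one and adds a copy of $W$, or does the reverse.

If $W\mid B$ and a factorization of $B$ does not contain $W$, then a move of the second kind introduces it. Next, let $z^*$ be a factorization of $B$ in which a term $ny_j$ has label $m$, and let $z$ be one in which this term has label $m'>m$. If another term of index $j$ has a smaller label in $z$ than in $z^*$, we lower $m'$ by a move of the first kind. Otherwise $z$ has fewer copies of $W$ than $z^*$. Then every index carries a positive label in $z$, and we lower $m'$ by a move of the second kind. The case $m'<m$ is symmetric. Hence $\mathsf t(\B(G_0),U_j(n,m))\le n(k+1)$, and (b) does not imply (a).

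For the second counterexample, keep this notation with $k=2$. Let $G=\Z^2\oplus\langle e\rangle$, where $e$ has order two, and let
\[
G_0=\{x_{12},x_{21},w_1,w_2,e\}\cup\{ny_j+e\mid n\in\N,\ j\in\{1,2\}\}.
\]
Call the terms $e$ and $ny_j+e$ \emph{odd}. Zero-sum sequences are described as in Example \ref{ex:1}, except that copies of $e$ are allowed and the number of odd terms must be even. If $\min\{m_1,m_2\}=0$, such a sequence splits into pieces with sum $e$ and one odd term each, and these pieces can be paired. So the atoms are $W=w_1w_2$ and the zero-sum sequences with exactly two odd terms and $\min\{m_1,m_2\}=0$.

The length of a factorization is therefore half the number of odd terms plus the number $p\le\min\{m_1,m_2\}$ of copies of $W$. If $p<\min\{m_1,m_2\}$, then some atom other than $W$ contains $w_1$ and another contains $w_2$. Lowering $m_1$ by one in the first and $m_2$ by one in the second gives a factorization with $p+1$ copies of $W$. Thus all sets of lengths are intervals, and (c) holds by part 1.

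Finally, for $j\in\{1,2\}$, let $U_j$ be the atom with odd terms $e$ and $ny_j+e$ and with $m_j=n$. The atom $e^2$ divides $U_1U_2$. The quotient has two odd terms and $m_1=m_2=n$, so it factors only as $W^n$ times one further atom. Hence $\mathsf t(\B(G_0),e^2)\ge n+2$ for all $n$, and (b) fails.
\end{proof}

\end{document}
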